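\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defnotn}[thm]{Definition-Notation}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Branched covers and Ulrich complexity]
{Noncommutative branched covers and\\ Ulrich complexity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

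\begin{abstract}
We prove that the Ulrich complexity of hypersurfaces in a fixed projective space grows polynomially with the degree, over any algebraically closed field of positive characteristic. More precisely, in characteristic $p$ every integral hypersurface of degree $d$ in $\PP^{n-1}$ supports an Ulrich sheaf of rank at most $d^{\,c}$, where $c$ depends only on $n$ and $p$. The construction of Herzog, Ulrich and Backelin gives a rank exponential in a power of $d$. In degree $p$ we obtain the rank $p^{n-2}$, which is singly exponential in the number of variables. The proof places the equation of a branched cover in an Ore extension, a setting also used by Conner, Kirkman, Moore and Walton, and chooses the extension so that this equation becomes a power of a single linear element.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $\kk$ is an algebraically closed field of characteristic $p>0$, and $S=\kk[x_1,\dots,x_n]$. Let $f\in S$ be an irreducible form of degree $d\ge 2$. An \emph{Ulrich module} over $S/(f)$ is the cokernel of a square matrix $\varphi$ of linear forms belonging to a matrix factorization $\varphi\psi=\psi\varphi=f\cdot\id$. If the module has rank $r$, then $\varphi$ has size $rd$ and $\det\varphi$ is a scalar multiple of $f^r$. Its sheaf is an Ulrich sheaf on the hypersurface $f=0$, and is a vector bundle when the hypersurface is smooth. Eisenbud and Schreyer \cite{ES} asked for the smallest rank of an Ulrich sheaf on a given projective variety. For a hypersurface, Bl\"aser, Eisenbud and Schreyer \cite{BES} call this number the \emph{Ulrich complexity} $\uc(f)$; see \cite{Beauville} for a survey.

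Smooth plane curves have Ulrich complexity one. From surfaces on, even the order of growth of $\uc(f)$ with the degree has been unknown. Counting parameters gives a lower bound that is polynomial in $d$ (Proposition~\ref{prop:count}); see also \cite{LR} for lower bounds in characteristic zero. The general upper bound comes from the following existence theorem, which builds on the generalized Clifford algebras of \cite{Childs}.

\begin{thm}\cite{BH,HUB}\label{thm:HUB}
If $f$ is a sum of $\ell\ge2$ products of $d$ linear forms, then $\uc(f)\le d^{\,\ell-2}$.
\end{thm}

A general form needs $\ell\ge \binom{n+d-1}{n-1}/(nd)$ summands. So this bound is exponential in $d^{\,n-2}$ when $n$ is fixed, and exponential in $n^{d-1}$ when $d$ is fixed. We know of no earlier bound, in any characteristic, that is polynomial in $d$ for some $n\ge4$, or singly exponential in $n$ for some $d\ge3$. Our purpose is to show that in positive characteristic the growth in $d$ is polynomial.

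The method has a parallel in noncommutative Kn\"orrer periodicity. Kn\"orrer \cite{Knorrer} compared the matrix factorizations of $f$ with those of the branched cover $f+z^2$. Conner, Kirkman, Moore and Walton \cite{CKMW}, using the twisted matrix factorizations of \cite{CCKM}, formed this cover in an Ore extension and recovered factorizations of $f$ by killing $z$. Their extensions are defined by automorphisms, in characteristic zero, and they observe in \cite[Section~6.2]{CKMW} that a derivation changes the behavior of the cover. We also work in an Ore extension, but use a derivation, and we first enlarge the coefficients by a finite-dimensional algebra. The cover then degenerates completely.

\medskip

\noindent\textbf{Notation for the statements below.} Assume $n\ge3$, and put
\[
\kappa=\binom{2n-1}{n-1},\qquad c(n,p)=\binom{2n-1}{n-1}\binom{pn-1}{n-1}.
\]

\begin{thm}[Theorem~\ref{thm:power}, Proposition~\ref{prop:tower}]
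Let $N$ be a power of $p$. There are a commutative $\F_p$-algebra $E$ of dimension at most $N^\kappa$ and an $S$-linear derivation $\partial$ of $S\otimes E$, with linear forms as matrix entries, that have the following property. For every form $f$ of degree $N$ there is an element $h\in S_1\otimes E$ such that
\[
f+z^N=(z+h)^N\qquad\text{in }(S\otimes E)[z;\partial].
\]
\end{thm}

This identity is a $p$-curvature computation in the sense of \cite{Katz}, and rests on a formula of Jacobson. The work lies in finding one small algebra $E$ that serves for all $f$. We build it in $\log_pN$ steps, adjoining at most $\kappa$ generators at each step. Killing $z$ yields the next result.

\begin{thm}[Corollary~\ref{cor:ppower}]
Let $f$ be an irreducible form over any field of characteristic $p$. If $f$ has degree $p$, then there is an Ulrich module of rank $p^{n-2}$ on $f=0$. If the degree $d$ of $f$ is a power of $p$, then $\uc(f)\le d^{\,\kappa-2}$.
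\end{thm}

We then write a form of arbitrary degree as a bounded sum of terms, each a monomial times a form whose degree is a power of $p$. This gives the main theorem.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:intro-main}
Every irreducible form $f\in S$ of degree $d\ge2$ satisfies $\uc(f)\le d^{\,c(n,p)-2}$. More generally, every integral complete intersection $X\subset\PP^{n-1}$ supports an Ulrich sheaf of rank at most $(\deg X)^{c(n,p)-2}$.
\end{thm}

There is a local version as well (Corollary~\ref{cor:local}). Elementary lower bounds show that both kinds of growth are the correct ones.

\begin{thm}[Theorem~\ref{thm:growth}]\
\begin{enumerate}
\item[\textnormal{(1)}] For $n\ge4$, a general form $f\in S$ of degree $d\ge 2$ satisfies
\[
d^{(n-3)/2}/\sqrt{n!}\ \le\ \uc(f)\ \le\ d^{\,c(n,p)-2}.
\]
\item[\textnormal{(2)}] Over the field generated by its coefficients, the generic form $F$ of degree $p$ satisfies $p^{\frac{n-1}{p-1}-1}\le\uc(F)\le p^{n-2}$.
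\end{enumerate}
\end{thm}

Thus $\log\uc(f)$ has exact order $\log d$ for a general form. We do not find the optimal exponent, and we prove no new upper bound in characteristic zero, where the question remains open (Remark~\ref{rmk:char0}).

\medskip

Section~\ref{sec:back} collects facts on Ulrich modules, Ore extensions and monomials, and Section~\ref{sec:cyclic} treats factorizations with more than two factors. The noncommutative cover is constructed in Section~\ref{sec:cover}, and the upper bounds are deduced in Section~\ref{sec:bounds}. Section~\ref{sec:general} contains the lower bounds and two worked examples.

\section{Background material}\label{sec:back}

This section fixes notation and records three preliminary facts.

\begin{notn}[$x^\beta$, $|\beta|$, $\mathbf e_i$, $H_M$]
For $\beta\in\N^n$ we write $x^\beta=x_1^{\beta_1}\cdots x_n^{\beta_n}$ and $|\beta|=\sum_i\beta_i$. The standard basis of $\N^n$ is $\mathbf e_1,\dots,\mathbf e_n$, and $\alpha\le\beta$ means that $\alpha_i\le\beta_i$ for all $i$. The Hilbert series of a graded module $M$ is $H_M(t)$. Unadorned tensor products of algebras are taken over $\F_p$.
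\end{notn}

\begin{defn}[$\uc$]
Let $A$ be a standard graded commutative algebra over a field. A nonzero finitely generated graded $A$-module $M$ is \emph{Ulrich} if it is maximal Cohen--Macaulay, is generated in degree $0$, and has $H_M(t)=e/(1-t)^{\dim A}$ for some integer $e$. If $A$ is a domain, then $M$ has rank $e/e(A)$, where $e(A)$ is the multiplicity. For an irreducible form $f$, we let $\uc(f)$ be the least rank of an Ulrich module over the homogeneous coordinate ring of $f=0$.
\end{defn}

\begin{lemma}\label{lem:det}
If $f\in S$ is irreducible of degree $d$ and $M$ is an Ulrich $S/(f)$-module of rank $r$, then $f^r$ is the determinant of an $rd\times rd$ matrix of linear forms.
\end{lemma}

\begin{proof}
By the Auslander--Buchsbaum formula $M$ has projective dimension one over $S$. Since $M$ is generated in degree $0$ and $H_M(t)=rd(1-t)/(1-t)^n$, its minimal resolution is a map $\varphi:S(-1)^{rd}\to S^{rd}$. As $fM=0$, there is a matrix $\psi$ with $\varphi\psi=f\cdot\id$. So $\det\varphi$ divides a power of $f$. Comparing degrees and rescaling one row gives $\det\varphi=f^r$.
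\end{proof}

Next, let $\partial$ be a derivation of a commutative $\F_p$-algebra $C$. The Ore extension $C[z;\partial]$ is the free left $C$-module on $1,z,z^2,\dots$, with $zc=cz+\partial(c)$. We use two formulas of Jacobson \cite[Chapter~V, \S7]{Jacobson}. For elements $a,b$ of any associative $\F_p$-algebra,
\begin{equation}\label{eq:jacobson}
\ad(a^p)=\ad(a)^p\qquad\text{and}\qquad (a+b)^p=a^p+b^p+\sum_{i=1}^{p-1}s_i(a,b),
\end{equation}
where $i\,s_i(a,b)$ is the coefficient of $t^{i-1}$ in $\ad(ta+b)^{p-1}(a)$.

\begin{lemma}\label{lem:ore}
For every $k\ge0$ the map $\partial^{p^k}$ is a derivation of $C$, and for $c\in C$ we have
\[
(z^{p^k}+c)^p=z^{p^{k+1}}+\partial^{\,p^k(p-1)}(c)+c^p\qquad\text{in }C[z;\partial].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:jacobson}, the inner derivation $\ad(z^{p^k})$ restricts to $\partial^{p^k}$ on $C$. Since $C$ is commutative, $\ad(tc+z^{p^k})$ also acts on $C[t]$ as $\partial^{p^k}$. So for $a=c$ and $b=z^{p^k}$ we get $s_1=\partial^{\,p^k(p-1)}(c)$ and $s_i=0$ for $i>1$.
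\end{proof}

The last fact says that, for given degrees $a\le b$, all monomials of degree $b$ are multiples of a few monomials of degree $a$. The number needed is bounded in terms of $n$ and the ratio $a/(b-a+1)$.

\begin{lemma}\label{lem:cover}
Let $1\le a\le b$ be integers, and let $\tau$ be an integer with $\tau\ge na/(b-a+1)$. Then there is a set $\cA\subset\N^n$ with at most $\binom{n+\tau-1}{n-1}$ elements such that
\begin{enumerate}
\item[\textnormal{(1)}] $|\alpha|=a$ for all $\alpha\in\cA$, and
\item[\textnormal{(2)}] for every $\gamma\in\N^n$ with $|\gamma|\ge b$ there is an $\alpha\in\cA$ with $\alpha\le\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=\lfloor (b-a)/n\rfloor+1$, so that $n(e-1)\le b-a<ne$. Put $\tau_0=\lceil a/e\rceil$. Since $a/e\le na/(b-a+1)$, we have $\tau_0\le\tau$. For each $\eta\in\N^n$ with $|\eta|=\tau_0$ we have $|e\eta|\ge a$, so we may choose $\alpha(\eta)\le e\eta$ with $|\alpha(\eta)|=a$. Let $\cA$ consist of the $\alpha(\eta)$. It has at most $\binom{n+\tau_0-1}{n-1}$ elements.

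If $|\gamma|\ge b$, then $e\sum_i\lfloor\gamma_i/e\rfloor\ge b-n(e-1)\ge a$. Hence $\sum_i\lfloor\gamma_i/e\rfloor\ge\tau_0$, and some $\eta$ with $|\eta|=\tau_0$ satisfies $e\eta\le\gamma$. Then $\alpha(\eta)\le\gamma$.
\end{proof}

\section{On cyclic matrix factorizations}\label{sec:cyclic}

Here we describe how to multiply and add factorizations, and how they give Ulrich modules. These operations are due to Backelin, Herzog and Ulrich \cite{BH,HUB}. We include the short proofs because we must keep track of sizes.

\begin{notn}[$R$, $V$, $V_d$]\label{not:RV}
From now on $R$ is a commutative $\F_p$-algebra, $x_1,\dots,x_n$ are elements of $R$, and $V\subset R$ is an additive subgroup containing them. For $d\ge1$ put
\[
V_d=\sum_{|\beta|=d-1}Vx^\beta.
\]
If $R$ is a polynomial ring in the $x_i$ over a field and $V=R_1$, then $V_d=R_d$. If $V$ is the ideal generated by the $x_i$, then $V_d=V^d$.
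\end{notn}

\begin{defn}
A \emph{cyclic factorization} of $f\in R$ of \emph{length} $d$ and \emph{size} $m\geq 1$ is a sequence $(\varphi_1,\dots,\varphi_d)$ of $m\times m$ matrices over $R$ such that
\[
\varphi_j\varphi_{j+1}\cdots\varphi_{j+d-1}=f\cdot\id\qquad\text{for all }j\in\Z/d.
\]
It is a \emph{$V$-factorization} if all entries lie in $V$.
\end{defn}

Equivalently, we have a module $P=\bigoplus_{j\in\Z/d}P_j$, with each $P_j$ free on a given basis of $m$ elements, and an endomorphism $D$ of degree $-1$ with $D^d=f\cdot\id$. Here $\varphi_j$ is the matrix of $D:P_j\to P_{j-1}$.

\begin{lemma}\label{lem:product}
If $g$ has a $V$-factorization of length $N$ and size $m$, then $x^\alpha g$ has a $V$-factorization of length $N+|\alpha|$ and size $m$.
\end{lemma}

\begin{proof}
Append $\alpha_i$ copies of the scalar matrix $x_i\cdot\id$ for each $i$.
\end{proof}

The next construction generalizes Kn\"orrer's passage from $f$ to $f+z^2$.

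\begin{lemma}\label{lem:sum}
Suppose that $R$ is a $\kk$-algebra and $V$ is a $\kk$-subspace. If $f$ and $f'$ have $V$-factorizations of length $d$ and of sizes $m$ and $m'$, then $f+f'$ has one of length $d$ and size $dmm'$.
\end{lemma}

\begin{proof}
Let $q\in\kk$ be a root of the cyclotomic polynomial $\Phi_d$; we allow $p$ to divide $d$. Then $q^d=1$. The Gaussian binomial coefficients $\binom{d}{i}_q$ vanish for $0<i<d$, since $\Phi_d(t)$ divides $\binom{d}{i}_t$ in $\Z[t]$.

Let $(P,D)$ and $(P',D')$ be the given factorizations, and let $K$ act on $P_j$ as $q^j$. Then $DK=qKD$ and $K^d=\id$. On $P\otimes_RP'$, the operators $X=D\otimes\id$ and $Y=K\otimes D'$ satisfy $XY=qYX$. The $q$-binomial theorem gives
\[
(X+Y)^d=X^d+Y^d=(f+f')\cdot\id.
\]
For the total grading, $X+Y$ has degree $-1$ and every component has rank $dmm'$. The entries of $X+Y$ lie in $V$.
\end{proof}

\begin{lemma}\label{lem:ulrich}
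Let $R$ be a polynomial ring over a field and $V=R_1$. Let $f_1,\dots,f_\ell$ be a regular sequence of forms of degrees $d_1,\dots,d_\ell$. If each $f_i$ has a $V$-factorization of length $d_i$ and size $m_i$, then $A=R/(f_1,\dots,f_\ell)$ has an Ulrich module of multiplicity $\prod_i m_i$. When $A$ is a domain, this module has rank $\prod_i(m_i/d_i)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting with the module $R$ for $\ell=0$. Let $M$ be the Ulrich module constructed over $R/(f_1,\dots,f_{\ell-1})$. It is maximal Cohen--Macaulay, so $f_\ell$ is $M$-regular. Write the factorization of $f_\ell$ as $\varphi\psi=\psi\varphi=f_\ell\cdot\id$, where $\varphi$ is the first factor. Then $\varphi:M(-1)^{m_\ell}\to M^{m_\ell}$ is injective, and its cokernel $M'$ is killed by $f_\ell$. The module $M'$ is generated in degree $0$, has depth at least $\dim M-1=\dim A$, and has Hilbert series $m_\ell(1-t)H_M(t)$. So it is Ulrich over $A$, with the stated multiplicity. The last claim follows from $e(A)=\prod_i d_i$.
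\end{proof}

\section{The inseparable branched cover in a noncommutative setting}\label{sec:cover}

We now factor every element of $V_N$, where $N$ is a power of $p$. We first list the data from which the cover is formed and show that its equation is an $N$-th power (Theorem~\ref{thm:power}). We then construct such data of small dimension (Proposition~\ref{prop:tower}). Notation~\ref{not:RV} remains in force.

\begin{defn}[$E$, $\xi_i$, $\partial$, $w_\beta$]\label{def:system}
Let $N=p^s$ with $s\ge0$. A \emph{system of level $s$} consists of:
\begin{enumerate}
\item a graded algebra $E=\F_p[y_1,\dots,y_\nu]/(y_1^p,\dots,y_\nu^p)$, where $\nu\ge0$ and $1\le\deg y_j<N$ for all $j$;
\item derivations $\xi_1,\dots,\xi_n$ of $E$ of degree $-1$, which need not commute;
\item for each $\beta\in\N^n$ with $|\beta|=N-1$, an element $w_\beta\in E_{N-1}$ such that
\[
\partial^{N-1}(w_\beta)=x^\beta,
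\]
where $\partial=\sum_ix_i\otimes\xi_i$ is the associated $R$-linear derivation of $R\otimes E$.
\end{enumerate}
We grade $R\otimes E$ by placing $R$ in degree $0$.
\end{defn}

\begin{lemma}\label{lem:nil}
For a system of level $s$, we have $\partial^N=0$, and $c^p=0$ for every $c\in R\otimes E$ that is homogeneous of positive degree.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ore}, $\partial^N$ is an $R$-linear derivation. It has degree $-N$, so it kills every $y_j$ and is therefore zero. The second claim holds because the $p$-th power map is additive and $y_j^p=0$.
\end{proof}

\begin{defnotn}[$T$, $h$]\label{def:cover}
Fix a system of level $s$, and put $T=(R\otimes E)[z;\partial]$. For $f\in V_N$ the element $f+z^N$ is central in $T$, because $\partial^N=0$. We call $T/(f+z^N)$ the \emph{inseparable branched cover} of $R/(f)$. Choose an expression $f=\sum_{|\beta|=N-1}b_\beta x^\beta$ with $b_\beta\in V$, and put
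\[
h=\sum_{|\beta|=N-1}b_\beta\otimes w_\beta\ \in\ R\otimes E_{N-1}.
\]
\end{defnotn}

\begin{thm}\label{thm:power}
In the algebra $T$ we have $(z+h)^N=f+z^N$.
\end{thm}

\begin{proof}
For $0\le k\le s$ put $h_k=\partial^{\,p^k-1}(h)$, which is homogeneous of degree $N-p^k$. We claim that
\[
(z+h)^{p^k}=z^{p^k}+h_k.
\]
This is clear for $k=0$. Suppose it holds for some $k<s$. Then $h_k$ has positive degree, so $h_k^p=0$ by Lemma~\ref{lem:nil}. Lemma~\ref{lem:ore} now gives
\[
(z+h)^{p^{k+1}}=(z^{p^k}+h_k)^p=z^{p^{k+1}}+\partial^{\,p^k(p-1)}(h_k)=z^{p^{k+1}}+h_{k+1}.
\]
This proves the claim. Finally, $h_s=\sum_\beta b_\beta\,\partial^{N-1}(w_\beta)=f$ by Definition~\ref{def:system}(3).
\end{proof}

So the equation of the cover has a factorization of size one. It remains to find systems with $E$ small. Commuting derivations suffice at level $1$, but not at higher levels (see Section~\ref{sec:ex2}).

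\begin{prop}\label{prop:tower}
For each $s\ge0$ there is a system of level $s$ in which $E$ has exactly $\nu_k$ generators of degree $p^k$ for $0\le k<s$, and no others, where
\[
\nu_0=n\qquad\text{and}\qquad 1\le\nu_k\le\kappa=\binom{2n-1}{n-1}.
\]
In particular, $\dim E\le p^{s\kappa}$.
\end{prop}

\begin{proof}
At level $0$ take $E=\F_p$, $\xi_i=0$ and $w_0=1$. Suppose that $(E,\xi_i,w_\beta)$ is a system of level $k$ of the required form, and put $N=p^k$. We extend it to level $k+1$.

Apply Lemma~\ref{lem:cover} with $a=N$, $b=2N-1$ and $\tau=n$. We obtain a set $\cA$ of at most $\kappa$ vectors $\alpha$ with $|\alpha|=N$, such that each $\gamma$ with $|\gamma|\ge2N-1$ satisfies $\alpha\le\gamma$ for some $\alpha\in\cA$. For $k=0$ this forces $\cA=\{\mathbf e_1,\dots,\mathbf e_n\}$. Put $\nu_k=|\cA|$ and
\[
E'=E[\,y_\alpha:\alpha\in\cA\,]/(y_\alpha^p),\qquad\deg y_\alpha=N.
\]
For each $\alpha\in\cA$ choose an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. Extend the derivations to $E'$ by
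\[
\xi_i(y_\alpha)=\begin{cases}w_{\alpha-\mathbf e_i}&\text{if }i=i(\alpha),\\ 0&\text{otherwise.}\end{cases}
\]
This is well defined because every derivation kills $p$-th powers. The extensions have degree $-1$, so parts (1) and (2) of Definition~\ref{def:system} hold at level $k+1$.

To verify part (3), let $\delta=\partial^N$, a derivation of $R\otimes E'$. It vanishes on $R\otimes E$ by Lemma~\ref{lem:nil}. With $i=i(\alpha)$ we have
\[
\delta(y_\alpha)=\partial^{N-1}(x_iw_{\alpha-\mathbf e_i})=x_ix^{\alpha-\mathbf e_i}=x^\alpha\in R.
\]
Now let $|\gamma|=pN-1$. We may subtract an element of $\cA$ from $\gamma$ a total of $p-1$ times, since before each subtraction the remaining vector has coordinate sum at least $2N-1$. Thus
\[
\gamma=\beta+\alpha^{(1)}+\cdots+\alpha^{(p-1)},\qquad|\beta|=N-1,\quad\alpha^{(j)}\in\cA.
\]
Define
\[
w'_\gamma=-\,w_\beta\,y_{\alpha^{(1)}}\cdots y_{\alpha^{(p-1)}}\ \in\ E'_{pN-1}.
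\]
We have $\delta(w_\beta)=0$ and $\delta^2(y_\alpha)=0$. The Leibniz rule and the congruence $(p-1)!\equiv-1\pmod p$ therefore give
\[
\delta^{p-1}(w'_\gamma)=-(p-1)!\;x^{\gamma-\beta}w_\beta=x^{\gamma-\beta}w_\beta.
\]
Since $\partial^{\,pN-1}=\partial^{N-1}\delta^{p-1}$, it follows that $\partial^{\,pN-1}(w'_\gamma)=x^{\gamma-\beta}x^\beta=x^\gamma$. So $(E',\xi_i,w'_\gamma)$ is a system of level $k+1$.

At level $s$ we have $\dim E=p^{\nu_0+\cdots+\nu_{s-1}}\le p^{s\kappa}$.
\end{proof}

We now restrict the factorization of Theorem~\ref{thm:power} by killing $z$. This step plays the role of the restriction functor in \cite[Section~5]{CKMW}.

\begin{thm}\label{thm:ppower}
Let $N=p^s$. Every $f\in V_N$ has a $V$-factorization of length $N$ and size at most $N^{\kappa-1}$. For $N=p$ it has one of size $p^{n-1}$.
\end{thm}

\begin{proof}
Take the system of Proposition~\ref{prop:tower}. The left $T$-module $T/Tz$ is $R\otimes E$, with $z$ acting as $\partial$. So $z+h$ acts as the $R$-linear operator $D=\partial+h$, where $h$ acts by multiplication. Theorem~\ref{thm:power} and Lemma~\ref{lem:nil} give
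\[
D^N=f\cdot\id+\partial^N=f\cdot\id.
\]
In the monomial basis of $E$, the entries of $D$ are $\F_p$-linear combinations of the $x_i$ and the $b_\beta$, so they lie in $V$.

Reduce the grading of $E$ modulo $N$. Since $\partial$ has degree $-1$ and $h$ has degree $N-1$, the operator $D$ has degree $-1$. All $\nu_k$ are positive, so
\[
H_E(t)=\prod_{k=0}^{s-1}\bigl(1+t^{p^k}+\cdots+t^{(p-1)p^k}\bigr)^{\nu_k}
\]
is divisible by $1+t+\cdots+t^{N-1}$ in $\Z[t]$. Hence each of the $N$ components has dimension $(\dim E)/N\le N^{\kappa-1}$. For $s=1$ we have $\dim E=p^n$.
\end{proof}

\section{Polynomial bounds for Ulrich complexity}\label{sec:bounds}

In this section we pass to arbitrary degrees (Theorem~\ref{thm:main}) and draw the consequences for Ulrich modules. We begin with the case that needs no assumption on the ground field.

\begin{cor}\label{cor:ppower}
Let $f$ be an irreducible form of degree $d=p^s$, $s\ge1$, in $n$ variables over any field of characteristic $p$. Then $\uc(f)\le d^{\,\kappa-2}$. If $d=p$, then there is an Ulrich module of rank $p^{n-2}$.
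\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:ppower} with Lemma~\ref{lem:ulrich}.
\end{proof}

The exponent in the following theorem depends only on $n$ and on the leading digit of $d$ in base $p$.

\begin{thm}\label{thm:main}
In Notation~\ref{not:RV}, suppose that $R$ is a $\kk$-algebra and $V$ is a $\kk$-subspace. Let $d\ge1$, let $N$ be the largest power of $p$ with $N\le d$, and put
\[
j=\lfloor d/N\rfloor,\qquad\lambda=\binom{(j+1)n-1}{n-1}.
\]
Then every $f\in V_d$ has a $V$-factorization of length $d$ and size at most
\[
d^{\,\kappa\lambda-1}\ \le\ d^{\,c(n,p)-1}.
\]
\end{thm}

\begin{proof}
Since $j\le p-1$, we have $\kappa\lambda\le c(n,p)$. If $d=N$, then Theorem~\ref{thm:ppower} applies, so assume that $d>N$.

Apply Lemma~\ref{lem:cover} with $a=d-N$, $b=d-1$ and $\tau=nj$. This is allowed because $b-a+1=N$ and $d-N<jN$. We obtain a set $\cA$ with $1\le|\cA|\le\lambda$ such that every $\gamma$ with $|\gamma|=d-1$ has the form $\alpha+\beta$, where $\alpha\in\cA$ and $|\beta|=N-1$. Collecting terms in an expression for $f\in V_d$, we get
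\[
f=\sum_{\alpha\in\cA}x^\alpha g_\alpha,\qquad g_\alpha\in V_N.
\]
By Theorem~\ref{thm:ppower} and Lemma~\ref{lem:product}, each summand has a $V$-factorization of length $d$ and size at most $N^{\kappa-1}$. Applying Lemma~\ref{lem:sum} a total of $|\cA|-1$ times gives a $V$-factorization of $f$ of length $d$ and size at most
\[
d^{\,\lambda-1}N^{(\kappa-1)\lambda}\le d^{\,\kappa\lambda-1}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
Let $f_1,\dots,f_\ell\in S$ be a regular sequence of forms of degrees $d_1,\dots,d_\ell$ such that $A=S/(f_1,\dots,f_\ell)$ is a domain. Then $A$ has an Ulrich module of rank at most $(d_1\cdots d_\ell)^{c(n,p)-2}$. In particular, $\uc(f)\le d^{\,c(n,p)-2}$ for every irreducible form $f$ of degree $d$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to each $f_i$, with $R=S$ and $V=S_1$, and then use Lemma~\ref{lem:ulrich}.
\end{proof}

Over a local ring, a nonzero maximal Cohen--Macaulay module is called Ulrich when its minimal number of generators equals its multiplicity.

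\begin{cor}\label{cor:local}
Let $(R,\mathfrak m)$ be a regular local $\kk$-algebra of dimension $n$, and let $f\in\mathfrak m^d\setminus\mathfrak m^{d+1}$ with $d\ge1$. Then $R/(f)$ has an Ulrich module of multiplicity at most $d^{\,c(n,p)-1}$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main}, with $V=\mathfrak m$, gives a factorization $(\varphi_1,\dots,\varphi_d)$ of size $m\le d^{\,c(n,p)-1}$ with entries in $\mathfrak m$. Let $\ord$ be the $\mathfrak m$-adic valuation of $R$. Each $\det\varphi_j$ has order at least $m$, and their product $f^m$ has order $md$. Hence $\ord(\det\varphi_1)=m$.

The module $M=\coker\varphi_1$ is maximal Cohen--Macaulay over $R/(f)$ and is minimally generated by $m$ elements. At a height one prime $(\pi)$ of $R$, the length of $M_{(\pi)}$ is the $\pi$-adic valuation of $\det\varphi_1$, and $e(R/(\pi))=\ord(\pi)$. The associativity formula for multiplicities gives $e(M)=\ord(\det\varphi_1)=m$.
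\end{proof}

\section{General hypersurfaces} \label{sec:general}

This last section has two aims:
\begin{itemize}
\item[(I)] to compare our upper bounds with lower bounds for general and generic forms;
\item[(II)] to display the construction in two small cases.
\end{itemize}
The arguments for (I) are of a standard kind and are included for completeness. We assume $n\ge3$ for (I), so that a general form is irreducible.

\subsection{Growth in the degree}

\begin{prop}\label{prop:count}
For a general form $f\in S$ of degree $d\ge2$, the number $r=\uc(f)$ satisfies $nr^2d^2\ge\binom{n+d-1}{n-1}$.
\end{prop}

\begin{proof}
For $r\ge1$, let $Z_r$ be the variety of pairs $(f,\varphi)$, where $f\in S_d$ and $\varphi$ is an $rd\times rd$ matrix of linear forms with $\det\varphi=f^r$. The projection to $\varphi$ has finite fibers, so $\dim Z_r\le nr^2d^2$. For each of the finitely many $r$ with $nr^2d^2<\dim S_d$, the image of $Z_r$ is therefore not dense in $S_d$. Now apply Lemma~\ref{lem:det}.
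\end{proof}

\subsection{Growth in the number of variables}

Let $K=\kk(a_\gamma:|\gamma|=d)$ be a purely transcendental extension. The \emph{generic form} $F=\sum_\gamma a_\gamma x^\gamma$ of degree $d$ is irreducible over $K$.

\begin{prop}\label{prop:generic}
Let $M$ be an Ulrich module of rank $r$ over $K[x_1,\dots,x_n]/(F)$, and let $\ell$ be a prime dividing $d$. Then $\ell^{\lceil(n-1)/(\ell-1)\rceil}$ divides $rd$.
\end{prop}

\begin{proof}
Let $\mathcal X\subset S_d\times\PP^{n-1}$ be the universal hypersurface. It is the total space of a vector bundle over $\PP^{n-1}$. By homotopy invariance, its Grothendieck group of coherent sheaves is generated by the classes of the $\mathcal O(j)$. The hypersurface $X$ defined by $F$ is the generic fiber of $\mathcal X\to S_d$, and every coherent sheaf on $X$ extends to $\mathcal X$. So the Hilbert polynomial of $M$ is an integer combination of those of the $\mathcal O_X(j)$. Hence there are $P,Q\in\Z[t^{\pm1}]$ with
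\[
\frac{rd}{(1-t)^{n-1}}=H_M(t)=P(t)\,\frac{1-t^d}{(1-t)^n}+Q(t).
\]
Multiply by $(1-t)^{n-1}$ and evaluate at a primitive $\ell$-th root of unity $\zeta\in\mathbb C$. This shows that $(1-\zeta)^{n-1}$ divides $rd$ in $\Z[\zeta]$. The claim follows, since $1-\zeta$ is prime and $\ell$ is a unit multiple of $(1-\zeta)^{\ell-1}$.
\end{proof}

\subsection{Summary for (I)}

\begin{thm}\label{thm:growth}\
\begin{enumerate}
\item[\textnormal{(1)}] For $n\ge4$, a general form $f\in S$ of degree $d\ge2$ satisfies
\[
d^{(n-3)/2}/\sqrt{n!}\ \le\ \uc(f)\ \le\ d^{\,c(n,p)-2}.
\]
\item[\textnormal{(2)}] The generic form $F$ of degree $p$ satisfies $p^{\frac{n-1}{p-1}-1}\le\uc(F)\le p^{n-2}$ over $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary~\ref{cor:main}, Proposition~\ref{prop:count} and the inequality $\binom{n+d-1}{n-1}\ge d^{\,n-1}/(n-1)!$. Part (2) follows from Corollary~\ref{cor:ppower} and Proposition~\ref{prop:generic}.
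\end{proof}

For $p=2$ the two bounds in (2) coincide. In that case $D=\partial+h$ is the Koszul matrix factorization of a quadric.

\subsection{Cubics in characteristic $3$}

Take $p=N=3$ and $n=2$ in Notation~\ref{not:RV}, and let $f=b_1x_1^2+b_2x_1x_2+b_3x_2^2$ with $b_i\in V$. Then $E=\F_3[y_1,y_2]/(y_1^3,y_2^3)$, the $\xi_i$ are the partial derivatives, and
\[
h=-(b_1y_1^2+b_2y_1y_2+b_3y_2^2).
\]
The component of $D=\partial+h$ from the span of $y_1,\ y_2,\ y_1^2y_2^2$ to the span of $1,\ y_1^2y_2,\ y_1y_2^2$ is
\[
\varphi_1=\begin{pmatrix}x_1&x_2&0\\-b_2&-b_1&-x_2\\-b_3&-b_2&-x_1\end{pmatrix}.
\]
Its determinant is $b_1x_1^2-2b_2x_1x_2+b_3x_2^2$, which equals $f$ in characteristic $3$.

\subsection{Quartics in characteristic $2$}\label{sec:ex2}

Take $p=2$, $N=4$ and $n=3$. If the $\xi_i$ commuted, then the coefficient of $x_1x_2x_3$ in $\partial^3$ would be $6\xi_1\xi_2\xi_3=0$, and this monomial could not be reached. Proposition~\ref{prop:tower} avoids the problem with generators of degree $2$. Suppose that $y_{12}$ is such a generator, with $\partial y_i=x_i$ and $\partial y_{12}=x_1y_2$. For $h=b\,y_3y_{12}$ we find
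\[
(z+h)^2=z^2+b\,(x_3y_{12}+x_1y_2y_3),\qquad(z+h)^4=z^4+b\,x_1x_2x_3.
\]

\begin{rmk}\label{rmk:char0}
The construction does not carry over to characteristic zero. There a derivation of a finite-dimensional commutative algebra preserves the radical, so an operator $\partial+h$ with $\partial$ nilpotent and $h$ in the radical is again nilpotent. We do not know whether a polynomial bound as in Theorem~\ref{thm:intro-main} holds over $\mathbb C$, even for surfaces in $\PP^3$.
\end{rmk}

\end{document}
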